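\documentclass[10pt,article,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\onecolumn
\allowdisplaybreaks
\title{Strong Converse and Dispersion of MIMO Gaussian Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\up}{up}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vu}{\mathbf{u}}\newcommand{\vs}{\mathbf{s}}
\newcommand{\vh}{\mathbf{h}}\newcommand{\vg}{\mathbf{g}}\newcommand{\vb}{\mathbf{b}}
\newcommand{\vw}{\mathbf{w}}\newcommand{\vv}{\mathbf{v}}\newcommand{\vm}{\mathbf{m}}
\newcommand{\vnu}{\boldsymbol{\nu}}\newcommand{\vxi}{\boldsymbol{\xi}}\newcommand{\vze}{\boldsymbol{\zeta}}
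\newcommand{\sA}{\mathsf{A}}\newcommand{\sB}{\mathsf{B}}\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}\newcommand{\sK}{\mathsf{K}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\tO}{\tilde{O}}\newcommand{\hS}{\hat{\Sigma}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}
\maketitle

\begin{abstract}
Sabag, Kostina and Hassibi expressed the feedback capacity of a multiple-input multiple-output (MIMO) Gaussian channel with state-space noise as a finite-dimensional convex optimization. We show that this optimization, together with its Lagrange multipliers, also determines the largest code size at every fixed error probability. When each transmission obeys the power constraint, the logarithm of this size equals $nC-\sqrt{nV}Q^{-1}(\epsilon)$ up to a power of $\log n$, with an explicit dispersion $V$. This gives the strong converse and the exact second-order term. The hypotheses are weaker than those of the capacity theorem, and no stabilizing Riccati solution is needed. The result rests on a second-order form of the Cover--Pombra theorem that holds uniformly over all nonsingular Gaussian noises, with no stationarity or state-space structure.
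\end{abstract}

\section{Introduction}
This paper concerns coding with noiseless feedback over the MIMO Gaussian channel
\begin{align}\label{eq:channel}
\vy_i=\Lambda\vx_i+\vz_i,
\end{align}
where $\Lambda\in\mathbb R^{p\times m}$ is nonzero and the noise is Gaussian. Our principal case is state-space noise,
\begin{align}\label{eq:noise}
\vs_{i+1}=F\vs_i+G\vw_i,\qquad \vz_i=H\vs_i+\vv_i .
\end{align}

Cover and Pombra \cite{CP} characterized the feedback capacity of Gaussian channels through an $n$-letter optimization. For the noise \eqref{eq:noise}, Sabag, Kostina and Hassibi \cite[Th.~1]{SKH} reduced its limit $C_{fb}(P)$ to a convex optimization of fixed dimension. They assume that the Riccati recursion of the noise converges to a stabilizing solution. Both theorems concern vanishing error probability. They do not say what can be gained by tolerating an error probability $\epsilon$, or how fast the capacity can be approached.

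Our main result answers both questions. Let $M^*(n,\epsilon,P)$ be the largest size of a feedback code whose transmitted energy never exceeds $nP$. Then
\begin{align}\label{eq:main}
\log M^*(n,\epsilon,P)=nC_{fb}(P)-\sqrt{nV_{fb}(P)}\,Q^{-1}(\epsilon)+O\big((\log n)^c\big),
\end{align}
where $Q$ is the Gaussian tail function and $V_{fb}(P)$ is an explicit function of the primal and dual solutions of the optimization in \cite{SKH}. The theorem of \cite{SKH} follows as a corollary. It extends to every model in which $\vv_i$ and the initial state have nonsingular covariances, including models with spectral zeros on the unit circle. For arbitrary nonsingular Gaussian noise we prove an $n$-letter version of \eqref{eq:main}, with remainder $n^{1/3}(\log n)^c$.

Work on colored noise has concentrated on the first term of \eqref{eq:main}. Kim treated moving-average noise \cite{Kim06} and stationary noise \cite{Kim10}, and Gattami \cite{Gattami} introduced linear matrix inequalities (LMIs) to the problem. The approach of \cite{SKH} was carried to intersymbol interference and control systems in \cite{SKH22,Rips}, and Jahangiri and Talebi \cite{JT} showed that the resulting bounds are tight, again with a stabilizing Riccati solution. For scalar stationary noise, Fay and Sabag \cite{FS} and Su, Xu and Han \cite{SXH} recently addressed a gap in \cite{Kim10} concerning the feedback-independent part of the input. The capacity formula in \cite{FS} is stated with the maximal Riccati solution.

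The closest results at fixed error probability concern memoryless noise. Fong and Tan obtained the expansion for the white Gaussian channel with feedback \cite{FT1}. For parallel channels they obtained it with remainder $o(\sqrt n)$ \cite{FT2}, which \eqref{eq:main} also improves. We know of no earlier strong converse or dispersion formula for colored noise with feedback, even for scalar noise of first order.

The main obstacle is that feedback lets the encoder control the variance of the information density. On some discrete channels this changes the second-order term \cite{WSA}. We show that a Gaussian channel does not allow it: the accumulated conditional variance is nearly a quadratic function of the channel \emph{output}, and an atypical value of this function costs rate. A single control rule on dyadic blocks then removes the remaining fluctuation of the variance in the converse, and that of the energy in the coding scheme.

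Several ingredients come from earlier work. The optimality conditions of the $n$-letter problem are a MIMO form of those in \cite{Kim10}. Threshold decoding and testing against auxiliary output laws are standard \cite{Hayashi,PPV}. Subtracting a multiple of the cost from the information density follows \cite{KV}. A small independent input component is used as a regularizer in \cite{JT}.

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:main} states the results with two examples. Section~\ref{sec:scheme} describes the optimal inputs and the code. Section~\ref{sec:outline} derives the theorems from lemmas that are proved in Section~\ref{sec:proofs}.

\section{The setting and Preliminaries}\label{sec:setting}
\subsection{The setting}
A message is uniform on $\{1,\dots,M\}$, and $\vx_i\in\mathbb R^m$ is a function of the message and of $\vy^{i-1}$. We require $\sum_{i\le n}\|\vx_i\|^2\le nP$ for every message and every feedback sequence. The largest $M$ with average error probability at most $\epsilon\in(0,1)$ is $M^*(n,\epsilon,P)$. We write $M^*_{av}(n,\epsilon,P)$ when the constraint is imposed only in expectation, as in \cite{SKH}. Logarithms are natural.

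Vectors without a time index are stacked over times $1,\dots,n$, and a subscript $J$ restricts them to an interval $J$. A \emph{tail} is an interval $(t,n]$ with $0\le t<n$. For a block matrix, $\low(\cdot)$ is the strictly lower block-triangular part and $\up(\cdot)$ is the rest. The norms $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $\|s\|_X^2=s^TXs$.

We write $a\lesssim b$ if $a\le(\log n)^cb$ for all $n\ge n_0$, and $\tO(b)$ for a quantity whose absolute value is $\lesssim b$. The constants $c,n_0$ are deterministic. They depend only on $\epsilon,m,p$ and on the constants in the hypotheses at hand. For state-space noise they may also depend on the model and on $P$. ``With high probability'' means with probability $1-O(1/n)$.

\subsection{The $n$-letter problem}
Let the noise covariance $K_n^Z$ be positive definite. Multiplying the outputs by the inverse of its Cholesky factor is causal and invertible, and gives
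\begin{align}\label{eq:white}
\vy=T\vx+\ve,\qquad \ve\sim N(0,I_{np}),
\end{align}
with $T\neq0$ block lower triangular. A \emph{Gaussian policy} is $\vx=\vu+B\ve$, where $B=\low(B)$ and $\vu\sim N(0,K_U)$ is independent of $\ve$. The Cover--Pombra problem is
\begin{align}\label{eq:CP}
C_n(P)=\max_{\Tr(K_U+BB^T)\le nP}\ \frac1{2n}\log\det\big(TK_UT^T+(I+TB)(I+TB)^T\big).
\end{align}
It is convex in the variables $(K_U+BB^T,B)$, so $C_n$ is concave. Fix any optimizer and any supergradient $\mu_n/2$ of $C_n$ at $P$. Under this optimizer, define
\begin{align}\label{eq:Vn}
V_n(P)=\frac1n\Var\Big(\log\frac{p(\vy|\vu)}{p(\vy)}-\frac{\mu_n}2\|\vx\|^2\Big).
\end{align}

\subsection{The Riccati equation}
In \eqref{eq:noise}, the pairs $(\vw_i,\vv_i)$ are i.i.d., centered and Gaussian, with covariances $W,V$ and cross-covariance $L$. They are independent of $\vs_1\sim N(0,\Sigma_1)$. Unobservable modes do not affect the noise, so we take $(F,H)$ observable, with state dimension $r$. The Riccati equation is
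\begin{align}\label{eq:ric}
\Sigma=F\Sigma F^T+GWG^T-K_p\Psi K_p^T,\qquad \Psi=H\Sigma H^T+V,\qquad K_p=(F\Sigma H^T+GL)\Psi^{-1}.
\end{align}
Iterating its right side from $\Sigma_1$ gives the Kalman error covariances $\Sigma_i$ and the innovation covariances $\Psi_i$.

Fix a solution $\Sigma\succeq0$ with $\Psi\succ0$. Pass $\vy$ through the time-invariant Kalman filter with gain $K_p$, started at zero, and normalize its innovations by $\Psi^{-1/2}$. This causal and invertible operation gives the channel $T_0\vx+\tilde\ve$, where $T_0$ is the linear system
\begin{align}\label{eq:ABCD}
(\sA,\sB,\sC,\sD)=(F-K_pH,\ -K_p\Lambda,\ \Psi^{-1/2}H,\ \Psi^{-1/2}\Lambda)
\end{align}
with zero initial state. The noise $\tilde\ve$ is white if $\Sigma_1=\Sigma$, and $\vs_1$ contributes $\sC\sA^{i-1}\vs_1$ to $\tilde\ve_i$. Hence
\begin{align}\label{eq:Ktilde}
\tilde K_n:=\cov(\tilde\ve)=I+\cO(\Sigma_1-\Sigma)\cO^T,
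\end{align}
where $\cO$ stacks $\sC,\sC\sA,\dots,\sC\sA^{n-1}$.

\begin{assumption}\label{as}
For some such $\Sigma$ and some $c$, we have $n^{-c}I\preceq\tilde K_n\preceq n^cI$ for all large $n$.
\end{assumption}

\begin{lemma}[Sufficient conditions]\label{lem:as}
Assumption~\ref{as} holds in each of the following cases, where $\rho$ denotes the spectral radius.
\begin{enumerate}
\item $\rho(F-K_pH)<1$, all $\Psi_i\succ0$, and $\Sigma_i\to\Sigma$.
\item $\rho(F-K_pH)\le1$ and $\Sigma_1\succeq a\Sigma$ for some $a>0$.
\item $\Sigma_1=\Sigma$.
\end{enumerate}
\end{lemma}
The first case is the hypothesis of \cite{SKH}. If $V\succ0$, then \eqref{eq:ric} always has a solution $\Sigma\succeq0$ with $\rho(F-K_pH)\le1$, because $(F,H)$ is detectable \cite{dSGG}. The second case therefore covers every model with $V\succ0$ and $\Sigma_1\succ0$. It also covers every model with $V\succ0$, stable $F$ and a stationary state, since then $\Sigma_1\succeq\Sigma$.

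Unless stated otherwise, $(\sA,\sB,\sC,\sD)$ denotes from now on the restriction of \eqref{eq:ABCD} to its reachable subspace. It is a minimal realization of $T_0$.

\section{Main result and discussion}\label{sec:main}
\begin{theorem}[Capacity and dispersion]\label{th:main}
Under Assumption~\ref{as}, the expansion \eqref{eq:main} holds for every $P>0$ and $\epsilon\in(0,1)$. The capacity is
\begin{align}\label{eq:sdp}
C_{fb}(P)=\max\ &\tfrac12\log\det\Psi_Y\nonumber\\
\text{s.t. }\ &\Upsilon=\begin{pmatrix}\hS&\Gamma^T\\ \Gamma&\Pi\end{pmatrix}\succeq0,\quad \Tr\Pi\le P,\quad
\Psi_Y=(\sC\ \ \sD)\Upsilon(\sC\ \ \sD)^T+I,\nonumber\\
&\begin{pmatrix}\sA&\sB\\ \sC&\sD\end{pmatrix}\Upsilon\begin{pmatrix}\sA&\sB\\ \sC&\sD\end{pmatrix}^T+\begin{pmatrix}-\hS&0\\0&I\end{pmatrix}\succeq0 .
\end{align}
Take any optimizer. Let $X$ be the upper left block of any Lagrange multiplier of the last LMI, with the objective scaled to $\log\det\Psi_Y$. The dispersion is
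\begin{align}\label{eq:V}
V_{fb}(P)=\frac p2-\frac12\Tr R^2+\Tr\big(\sK^T(X\hS X-X)\sK\big)>0,
\end{align}
where $\sK=(\sA\ \ \sB)\Upsilon(\sC\ \ \sD)^T\Psi_Y^{-1}$ and $R=\Psi_Y^{-1}+\sK^TX\sK$.

If $\rho(F-K_pH)\le1$, then \eqref{eq:sdp} has the same value as the optimization in \cite[Th.~1]{SKH}.
\end{theorem}
The optimization in \cite{SKH} maximizes $\frac12\log\det(\Psi_Y\Psi^{-1})$ over $\Upsilon\succeq0$ with $\Tr\Pi\le P$ and
\begin{align}\label{eq:SKH}
\begin{pmatrix}F&0\\H&\Lambda\end{pmatrix}\Upsilon\begin{pmatrix}F&0\\H&\Lambda\end{pmatrix}^T+\begin{pmatrix}K_p\\I\end{pmatrix}\Psi\begin{pmatrix}K_p\\I\end{pmatrix}^T\succeq\begin{pmatrix}\hS&0\\0&0\end{pmatrix},
\end{align}
where its $\Psi_Y$ is the lower right block of the left side. Our proofs do not use the theorem of \cite{SKH}.

For memoryless noise there is no state, and \eqref{eq:V} reduces to the known value $\frac12\Tr(I-\Psi_Y^{-2})$. For the scalar white channel the remainder in \eqref{eq:main} is $\frac12\log n+O(1)$ \cite{FT1}. Thus only the power of the logarithm can be improved in general.

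\begin{corollary}[Power constraint in expectation]\label{cor:av}
Under Assumption~\ref{as},
\begin{align*}
\lim_{n\to\infty}\frac1n\log M^*_{av}(n,\epsilon,P)=C_{fb}\Big(\frac P{1-\epsilon}\Big).
\end{align*}
\end{corollary}
Letting $\epsilon\to0$ recovers \cite[Th.~1]{SKH}. For white noise the corollary is due to Truong, Fong and Tan \cite{TFT}. The next theorem needs no model for the noise.

\begin{theorem}[Arbitrary Gaussian noise]\label{th:general}
For every $\epsilon,m,p$ there are $c$ and $n_0$ with the following property. For all $n\ge n_0$, $\Lambda\ne0$, $K_n^Z\succ0$ and $P>0$, we have $V_n(P)\le(\log n)^c$ and
\begin{align*}
-(\log n)^c\le\log M^*(n,\epsilon,P)-nC_n(P)+\sqrt{nV_n(P)}\,Q^{-1}(\epsilon)\le n^{1/3}(\log n)^c .
\end{align*}
\end{theorem}
In particular, the strong converse holds whenever $C_n(P)$ converges. This includes nonsingular stationary noise whose spectrum is not rational.

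\subsection{Moving average (MA) noise}
Let $\Lambda=1$ and $z_i=w_i+\alpha w_{i-1}$ with $\alpha\neq0$. Here $F=0$, $H=\alpha$ and $G=W=V=L=1$.
\begin{theorem}[Moving-average noise]\label{th:MA}
Suppose that $|\alpha|\le1$ or $\Sigma_1=0$. Let $\gamma$ be the root of $P\gamma^2=(1-|\alpha|\gamma)^2(1-\gamma^2)$ in $(0,\min\{1,1/|\alpha|\})$. Then \eqref{eq:main} holds with
\begin{align*}
C_{fb}(P)=-\log\gamma,\qquad V_{fb}(P)=\frac{1-\gamma^4}2\Big(\frac{1-|\alpha|\gamma}{1-|\alpha|\gamma^3}\Big)^2 .
\end{align*}
If $|\alpha|>1$ and $\Sigma_1>0$, the same holds with $(\alpha,P)$ replaced by $(1/\alpha,P/\alpha^2)$.
\end{theorem}
The capacity is that of \cite{Kim06,SKH}. The dispersion is smaller than $(1-\gamma^4)/2$, the dispersion of a white channel with the same capacity.
\begin{proof}
Changing the sign of every other sample, we may take $\alpha>0$. In the first case, Lemma~\ref{lem:as} applies with $\Sigma=0$, and $(\sA,\sB,\sC,\sD)=(-\alpha,-1,\alpha,1)$. We check the optimality conditions of Lemma~\ref{lem:sdp} below.

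Let $\Upsilon$ be the covariance of $(s,x)$, where $s$ has variance $\hS=1-\gamma^2$ and $x=(1/\gamma-\alpha)s$. Then $\Pi=P$, $\Psi_Y=\gamma^{-2}$, $\sK=-(1-\gamma^2)$, and the Schur complement of the LMI is zero. With
\begin{align*}
X=\frac{\alpha\gamma}{1-\alpha\gamma^3},\qquad \mu=\frac{\gamma^2}{(1-\alpha\gamma)(1-\alpha\gamma^3)},
\end{align*}
the form \eqref{eq:S} equals $\mu\alpha\gamma\,(x-(1/\gamma-\alpha)s)^2$, as required. Since $\sK^2=\hS(1-\gamma^2)$, formula \eqref{eq:V} simplifies to
\begin{align}\label{eq:Vscalar}
V_{fb}(P)=\tfrac12(1-\gamma^4)(1-X\hS)^2,
\end{align}
which is the claimed value. In the second case take $\Sigma=1-\alpha^{-2}$. Then $T_0$ is $1/\alpha$ times the system above with parameter $1/\alpha$.
\end{proof}

\begin{remark}\label{rem:needed}
Some condition on $\Sigma_1$ is needed for \eqref{eq:sdp}. Let $z_i=w_i+2w_{i-2}$, with $w_{-1}=0$ and i.i.d.\ standard $w_0,w_1,\dots$, and use the state $(w_{i-1},w_{i-2})$. The odd samples alone support the rate $\frac12\log2$, by Theorem~\ref{th:MA}. Since $\Var z_i\le5$, the maximum-entropy bound gives $\limsup C_n(P)\le\log(\sqrt5+\sqrt P)-\frac12\log2$, which is below $\log2$ for small $P$.

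The range of a solution $\Sigma\succeq0$ of \eqref{eq:ric} is invariant under $F-GH$, which has no real eigenvalue. So $\Sigma=0$ or $\Sigma\succ0$. In either case, \eqref{eq:sdp} is the capacity of the model started from $\Sigma_1=\Sigma$. For $\Sigma=0$ it is at least $\log2$, by interleaving. For $\Sigma\succ0$ it tends to zero with $P$, because that noise covariance is bounded below. Thus no solution gives the capacity for small $P$. Theorem~\ref{th:general} still applies.
\end{remark}

\subsection{Auto-regressive (AR) noise}
Let $z_i=\beta z_{i-1}+w_i$ with $\beta>0$ and any $\Sigma_1$. Then $\Sigma=0$ and $(\sA,\sB,\sC,\sD)=(0,-1,\beta,1)$. Let $\gamma\in(0,1)$ solve $P\gamma^2(1+\beta\gamma)^2=1-\gamma^2$, and put $\omega=1+2\beta\gamma-\beta\gamma^3$. If $1+\beta\gamma\ge\beta^2(1-\gamma^2)$, then
\begin{align*}
C_{fb}(P)=-\log\gamma,\qquad V_{fb}(P)=\frac{1-\gamma^4}2\Big(\frac{1+\beta\gamma}{\omega}\Big)^2 .
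\end{align*}
To verify this, take $\hS=P\gamma^2$, $x=s/\gamma$ and $X=\beta\gamma(1+\beta\gamma)^2/\omega$. Then $\Psi_Y=\gamma^{-2}$, $\sK=-(1-\gamma^2)/(1+\beta\gamma)$, and the Schur complement is zero. Choose $\mu$ so that the form \eqref{eq:S} vanishes at $(\gamma,1)$. It then equals
\begin{align*}
\frac{\beta\gamma}{\omega}\big(1+\beta\gamma-\beta^2(1-\gamma^2)\big)(s-\gamma x)^2,
\end{align*}
and \eqref{eq:Vscalar} applies again. The condition holds for all $\beta\le1$. For $P=1$ it holds up to $\beta\approx1.5$, where \cite{SKH} observed a phase transition numerically.

\section{Optimal inputs distribution and coding scheme}\label{sec:scheme}
This section treats the general channel \eqref{eq:white}. We put $\cC=nC_n(P)$ and $\cV=nV_n(P)$.

\subsection{Optimal inputs distribution}
\begin{lemma}[Optimality conditions]\label{lem:kkt}
We have $\mu_n>0$, and the constraint in \eqref{eq:CP} is tight. Rescale the input so that $\mu_n=1$, and let $\cE$ be the rescaled energy budget. At the optimizer, put $Y=I+TB$, $\Omega=\cov(\vy)^{-1}$ and
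\begin{align*}
S=I-T^T\Omega T,\qquad \Theta=T^T\Omega Y-B,\qquad \Xi=Y^T\Omega Y-B^TB,\qquad U=\up(\Xi)-B^T\Theta .
\end{align*}
\begin{enumerate}
\item $0\preceq S\preceq I$ and $SK_U=0$. The matrices $\Theta$ and $U$ are block upper triangular.
\item $I-\Xi\succeq I-Y^T\Omega Y\succeq0$ and $\Tr(I-\Xi)=\cE$.
\item The norms of $K_U,B,\Theta,\Xi,U,\Omega$ are $\lesssim1$. In particular, $\cE\lesssim n$.
\end{enumerate}
\end{lemma}
We keep this scaling for the channel \eqref{eq:white}. Let $\phi$ be the density of $\ve$, and let $q$ be the density of $N(0,\Omega^{-1})$. An input is \emph{causal} if each $\vx_i$ is a function of $\ve^{i-1}$ and of a random element independent of $\ve$. For any causal input, define $\bar\vu=\vx-B\ve$, $\Delta_i=\Xi_{ii}-I$ and
\begin{align*}
\sigma=\bar\vu^TS\bar\vu,\qquad \vh=\Theta^T\bar\vu+\low(\Xi)\ve,\qquad
\cM_J=\sum_{i\in J}\Big(\vh_i^T\ve_i+\tfrac12\big(\ve_i^T\Delta_i\ve_i-\Tr\Delta_i\big)\Big).
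\end{align*}
The vector $\vh_i$ is determined before $\ve_i$, so the summands are martingale differences. We write $\cM=\cM_{(0,n]}$. A star marks quantities under the optimal policy $\vx^*=\vu+B\ve$.

\begin{lemma}[Pathwise identities]\label{lem:path}
Every causal input satisfies
\begin{align}
\log\frac{\phi(\ve)}{q(\vy)}&=\cC+\tfrac12(\|\vx\|^2-\cE)-\tfrac12\sigma+\cM,\label{eq:id1}\\
\vg:=\Omega\vy&=\vh+U\ve+B^TS\bar\vu,\qquad \|B^TS\bar\vu\|^2\lesssim\sigma .\label{eq:id2}
\end{align}
Moreover, $\cV_J:=\Var\cM^*_J$ is additive in $J$ and satisfies $\cV_{(0,n]}=\cV$, $\cV_J\lesssim|J|$, and
\begin{align}\label{eq:VJ}
\cV_J=\Tr\Omega_{JJ}-\E\|(U\ve)_J\|^2+\tfrac12\sum_{i\in J}\|\Delta_i\|_F^2 .
\end{align}
\end{lemma}
Identity \eqref{eq:id2} drives the converse. It ties $\vh$, which sets the variance of $\cM$, to the output statistic $\vg$.

\subsection{Coding scheme with power control}
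We first state the control rule. Let $a_1,\dots,a_n\ge0$, let $b\ge4\max_i a_i$ be positive, and put $s(t)=\sum_{i>t}a_i$. Start from $t_0=0$. As long as $s(t_{j-1})>b$, let $t_j$ be the first $t$ with $s(t)\le s(t_{j-1})/2$. This produces blocks $J_j=(t_{j-1},t_j]$ of weights $c_j=\sum_{i\in J_j}a_i$, for $j=1,\dots,k$, where $k=0$ is possible.

Given numbers $\tau_j\ge0$, set $d_0=0$ and
\begin{align}\label{eq:rule}
\theta_j=\text{the point of $[-1,1]$ nearest to }-\lfloor d_{j-1}\rceil/c_j,\qquad d_j=d_{j-1}+(1+\theta_j)\tau_j-c_j ,
\end{align}
where $\lfloor\cdot\rceil$ is a nearest integer. Note that $\theta_j$ depends only on $\tau_1,\dots,\tau_{j-1}$.

\begin{lemma}[Steering]\label{lem:steer}
We have $k\le\log_2n$, $s(t_k)\le b$ and $s(t_{j-1})\le2c_j$. If $k\ge1$, then $s(t_k)\ge b/4$ and $c_k\le3b$. If $\kappa\ge1$ and $|\tau_j-c_j|\le\sqrt{\kappa c_j}+\kappa$ for all $j$, then
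\begin{align*}
|d_j|\le2\sqrt{\kappa c_j}+9j\kappa,\qquad \theta_j^2c_j\le64j\kappa .
\end{align*}
\end{lemma}

The code is designed for \eqref{eq:white}, but we allow the noise to be $\ve+\vxi$, with $\vxi$ an independent centered Gaussian vector. Let $L_\xi$ be the Cholesky factor of $\cov(\ve+\vxi)$. The encoder can compute the white sequence $\hat\ve=L_\xi^{-1}(\ve+\vxi)$ causally. Form the blocks with $a_i=\E\|\vx^*_i\|^2$. The parameters $\kappa_0$ and $b$ are powers of $\log n$, fixed in the proof of Lemma~\ref{lem:lower}.
\begin{enumerate}
\item \emph{Codebook.} For each message, draw independently $\vu\sim N(0,K_U)$ and $\vze\sim N(0,n^{-4}I)$.
\item \emph{Encoding.} Let $\hat\vx=\vu+B\hat\ve$. On $J_j$, send $\sqrt{1+\theta_j}\,\hat\vx_i+\vze_i$, where $\theta_j$ follows \eqref{eq:rule} with $\tau_j=\|\hat\vx_{J_j}\|^2$. After time $t_k$, send $\vze_i$. If a symbol would exceed the budget, send zeros from then on.
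\item \emph{Decoding.} Let $\cT$ be the set of schedules $\theta$ with $\theta_j\in\{\pm1\}\cup c_j^{-1}\mathbb Z$, $|\theta_j|\le1$ and $\theta_j^2c_j\le64j\kappa_0$. Freezing a schedule and ignoring the budget gives a Gaussian policy. Let $\imath_\theta$ be its information density between the codeword $(\vu,\vze)$ and the received vector. Output a message for which $\imath_\theta>\log(nM|\cT|)$ for some $\theta\in\cT$.
\end{enumerate}

\section{Proof of the main result}\label{sec:outline}
The proof has three parts. The first two bound the code size for the general channel \eqref{eq:white}. The third evaluates these bounds for state-space noise.

\subsection{Lower bound}
\begin{lemma}[Lower bound]\label{lem:lower}
If $\log\det\cov(\ve+\vxi)\lesssim1$, then the channel $T\vx+\ve+\vxi$ satisfies
\begin{align*}
\log M^*(n,\epsilon,P)\ge\cC-\sqrt{\cV}\,Q^{-1}(\epsilon)-\tO(1),
\end{align*}
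where $\cC$ and $\cV$ are those of \eqref{eq:white}.
\end{lemma}

\subsection{Upper bound}
\begin{lemma}[Upper bound]\label{lem:upper}
Let $c_0$ be a constant and $\ell\ge1$. If $|J|\le c_0(\cV_J+\ell)$ for every tail $J$, then the channel \eqref{eq:white} satisfies
\begin{align*}
\log M^*(n,\epsilon,P)\le\cC-\sqrt{\cV}\,Q^{-1}(\epsilon)+\tO(\ell^{1/3}).
\end{align*}
\end{lemma}
\begin{proof}[Proof of Theorem~\ref{th:general}]
Apply Lemma~\ref{lem:lower} with $\vxi=0$, and Lemma~\ref{lem:upper} with $c_0=1$ and $\ell=n$. The bound on $V_n$ is in Lemma~\ref{lem:path}.
\end{proof}

\subsection{Single-letter limit}
\begin{lemma}[The convex optimization]\label{lem:sdp}
Problem \eqref{eq:sdp} has an optimizer and Lagrange multipliers. For any such choice, with $\mu$ the multiplier of the power constraint, the following hold.
\begin{enumerate}
\item $\mu>0$, $X\succ0$, $\Tr\Pi=P$, and $\sA-\sK\sC$ is stable.
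\item The Schur complement of $\Psi_Y$ in the last LMI of \eqref{eq:sdp} is zero.
\item The following quadratic form is nonnegative and vanishes on the range of $\Upsilon$:
\begin{align}\label{eq:S}
\cS(s,x)=\mu\|x\|^2+\|s\|_X^2-\|\sC s+\sD x\|_{\Psi_Y^{-1}}^2-\|(\sA-\sK\sC)s+(\sB-\sK\sD)x\|_X^2 .
\end{align}
\end{enumerate}
Conversely, suppose that $\Upsilon\succeq0$ and $X\succeq0$ satisfy $\Tr\Pi=P$ and items 2 and 3. Then $\Upsilon$ is optimal and $(X,\mu)$ come from multipliers.

Finally, if $\rho(F-K_pH)\le1$, then \eqref{eq:sdp} and the optimization with constraint \eqref{eq:SKH} have the same value.
\end{lemma}

\begin{lemma}[The reference channel]\label{lem:ref}
Under Assumption~\ref{as}, we have $V_{fb}(P)>0$. For large $n$ there is a diagonal $D\succ0$ with $D^2\preceq\tilde K_n$ and $\log\det(D^{-1}\tilde K_nD^{-1})\lesssim1$, such that the channel $T=D^{-1}T_0$ satisfies
\begin{align*}
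\cC=nC_{fb}(P)+\tO(1),\qquad \cV_J=|J|\,V_{fb}(P)+\tO(\sqrt{|J|})\quad\text{for every tail }J .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
After multiplication by $D^{-1}$, the channel is $T\vx+\ve+\vxi$ with $\vxi$ independent of $\ve$. Lemma~\ref{lem:lower} gives the lower bound in terms of $\cC$ and $\cV$.

For the upper bound, take any code and fix a value of $\vxi$ for which the conditional error probability is at most $\epsilon$. Both terminals can add this value to their observations, which gives a code for \eqref{eq:white}. By Lemma~\ref{lem:ref}, $\cV_J\ge\frac12|J|V_{fb}-\tO(1)$, so Lemma~\ref{lem:upper} applies with $\ell\lesssim1$.

Lemma~\ref{lem:ref} also gives $\cC=nC_{fb}+\tO(1)$ and $\sqrt{\cV}=\sqrt{nV_{fb}}+\tO(1)$. This proves \eqref{eq:main}. The last assertion is part of Lemma~\ref{lem:sdp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:av}]
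Let $P'>P/(1-\epsilon)$. Silence an encoder with expected energy at most $nP$ just before its energy would exceed $nP'$. By Markov's inequality, the error probability becomes at most $\epsilon+P/P'<1$. Theorem~\ref{th:main} then bounds the rate by $C_{fb}(P')+o(1)$.

Now let $P'<P/(1-\epsilon)$, and choose $\lambda\in(1-\epsilon,\min\{1,P/P'\})$. Take a code of power $P'$ and error probability below $1-(1-\epsilon)/\lambda$. Add messages that are sent as zeros, until the original ones form a fraction $\lambda+o(1)$ of the total. Both requirements then hold for large $n$. The function $C_{fb}$ is concave, hence continuous on $(0,\infty)$, and the claim follows.
\end{proof}

\section{Proof of Technical lemmas}\label{sec:proofs}
We use three standard facts.
\begin{enumerate}
\item[(G)] If $f$ is a polynomial of degree at most two in jointly Gaussian variables, or an $L^2$ limit of such polynomials, then $\|f\|_2\le c\|f\|_1$ and $\Pr(|f|>ct\|f\|_2)\le2e^{-t}$ for $t\ge1$, with $c$ universal \cite{Janson}.
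\item[(B)] A Brownian motion $\beta$ satisfies $|\beta(s)|\lesssim\sqrt{1+s}$ for all $s\le n^2$, outside an event of probability $n^{-3}$. This follows from the reflection principle on dyadic intervals. A stochastic integral with quadratic variation $\tau$ can be written as $\beta(\tau)$, by the Dambis--Dubins--Schwarz theorem \cite{RY}. So it is $\tO(\sqrt{1+\tau})$ outside such an event, whenever $\tau\le n^2$.
\item[(L)] Under a density $p$, we have $\E(q/p)\le1$ and $\E|\log(p/q)|\le D(p\|q)+1$ for every density $q$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:as}]
Here $\sA$ and $\sC$ are the unrestricted matrices \eqref{eq:ABCD}. The third case is immediate from \eqref{eq:Ktilde}. In the other two, $\|\cO\|$ grows at most polynomially, which gives the upper bound.

Taking $\Sigma_1=0$ in \eqref{eq:Ktilde} shows that $N:=I-\cO\Sigma\cO^T\succeq0$. In the second case, $\tilde K_n=N+\cO\Sigma_1\cO^T\succeq\min\{a,1\}I$.

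In the first case, the derivative of the Riccati map at $\Sigma$ is $\Delta\mapsto\sA\Delta\sA^T$, so $\Sigma_i\to\Sigma$ exponentially fast. Hence $\det\tilde K_n=\prod_{i\le n}\det(\Psi_i\Psi^{-1})$ is bounded away from zero. At most $r$ eigenvalues of $\tilde K_n$ differ from one, and they are bounded above. So they are bounded below as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kkt}]
The optimizer maximizes $\log\det\cov(\vy)-\mu_n\Tr(K_U+BB^T)$ over all Gaussian policies. Differentiating in $K_U\succeq0$ gives $T^T\Omega T\preceq\mu_nI$ and $(\mu_nI-T^T\Omega T)K_U=0$. Since $T\ne0$, we get $\mu_n>0$, so the constraint is tight. After rescaling, differentiating in $B$ gives
\begin{align*}
B=\low(T^T\Omega Y),\qquad \Theta=\up(T^T\Omega Y).
\end{align*}
This proves item 1. Direct substitution gives
\begin{align}\label{eq:alg}
T^T\Omega=\Theta+SB,\qquad \Omega Y=\Xi-B^T\Theta .
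\end{align}

From $\Omega^{-1}=TK_UT^T+YY^T$ we obtain $Y^T\Omega Y\preceq I$ and $K_U=K_U^{1/2}T^T\Omega TK_U^{1/2}\preceq I$. We also obtain $\Tr(I-Y^T\Omega Y)=\Tr(\Omega TK_UT^T)=\Tr K_U$. This proves item 2.

Next, $\|T^T\Omega Y\|\le\|\Omega^{1/2}T\|\,\|\Omega^{1/2}Y\|\le1$. Halving the time axis recursively writes $\low(A)$ as a sum of $\lceil\log_2n\rceil$ direct sums of submatrices of $A$. Hence $\|\low(A)\|\lesssim\|A\|$ for every $A$. This bounds $B$ and $\Theta$, and then $\Xi$, $U$ and $\Omega Y$. Finally, \eqref{eq:alg} and $SK_U=0$ give
\begin{align*}
\Omega=\Omega(TK_UT^T+YY^T)\Omega=\Theta^TK_U\Theta+(\Omega Y)(\Omega Y)^T,
\end{align*}
which bounds $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
The left side of \eqref{eq:id1} is $\cC+\frac12(\vy^T\Omega\vy-\|\ve\|^2)$. Substituting $\vy=T\bar\vu+Y\ve$ and $\vx=\bar\vu+B\ve$ gives
\begin{align*}
\vy^T\Omega\vy-\|\vx\|^2=-\sigma+2\bar\vu^T\Theta\ve+\ve^T\Xi\ve .
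\end{align*}
Together with $\Tr(I-\Xi)=\cE$, this is \eqref{eq:id1}. By \eqref{eq:alg}, $\Omega\vy=(\Theta^T+B^TS)\bar\vu+(\Xi-B^T\Theta)\ve$, which is \eqref{eq:id2}.

Under the optimal policy, $S\bar\vu=0$ and $q$ is the output density. So \eqref{eq:id1} gives $\cV=\Var\cM^*$. The martingale differences are orthogonal, and therefore
\begin{align*}
\cV_J=\E\|\vh_J^*\|^2+\tfrac12\sum_{i\in J}\|\Delta_i\|_F^2\lesssim|J| .
\end{align*}
The vector $(U\ve)_i$ depends only on $\ve_i,\dots,\ve_n$, so it is independent of $\vh_i^*$. Since $\cov(\vg^*)=\Omega$, identity \eqref{eq:id2} gives \eqref{eq:VJ}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
Since $a_i\le b/4$, we have $s(t_{j-1})/4\le s(t_j)\le s(t_{j-1})/2$. This gives the statements on the blocks, and also $c_{j-1}\le6c_j$. By \eqref{eq:rule},
\begin{align*}
|d_j|\le(|d_{j-1}|-c_j)_++\tfrac12+2\sqrt{\kappa c_j}+2\kappa .
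\end{align*}
The bound on $d_j$ follows by induction, because $2\sqrt{6\kappa c_j}-c_j\le6\kappa$. Finally, $|\theta_j|\le1$ and $|\theta_j|c_j\le|d_{j-1}|+\frac12$, so
\begin{align*}
|\theta_j|\sqrt{c_j}\le2\sqrt{6\kappa}+\min\{\sqrt{c_j},\,9j\kappa/\sqrt{c_j}\}\le8\sqrt{j\kappa}.
\end{align*}
\end{proof}

The next lemma explains the component $\vze$. It keeps the output covariance away from singularity, so that a small change of the input causes a small divergence.

\begin{lemma}[Nearby policies]\label{lem:near}
Let $\vnu=G_1\vx+G_2\ve$ and $\vx=\vu'+B'\ve+\vze$. Here $\vu'$ is Gaussian with any mean, $\vze\sim N(0,n^{-4}I)$, and $\vu',\ve,\vze$ are independent. Suppose that $\|B'\|\le n$ and $G_1G_1^T+G_2G_2^T\succeq n^{-c}I$. Then every standard Gaussian vector $\vnu^*$ on the same probability space satisfies
\begin{align*}
D(P_{\vnu}\|P_{\vnu^*})\lesssim\E\|\vnu-\vnu^*\|^2 .
\end{align*}
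\end{lemma}
\begin{proof}
For a vector $a$, the variance $\varsigma^2$ of $a^T\vnu$ is at least $\|G_2^Ta+B'^TG_1^Ta\|^2+n^{-4}\|G_1^Ta\|^2$. Hence $\|G_1^Ta\|\le n^2\varsigma$ and $\|G_2^Ta\|\le2n^3\varsigma$. It follows that $\cov(\vnu)\succeq n^{-c-7}I$.

Let $\varsigma_j^2$ be the eigenvalues of $\cov(\vnu)$. The Cauchy--Schwarz inequality in its eigenbasis gives
\begin{align*}
\E\|\vnu-\vnu^*\|^2\ge\|\E\vnu\|^2+\sum_j(\varsigma_j-1)^2 .
\end{align*}
The divergence equals $\frac12\|\E\vnu\|^2+\frac12\sum_j(\varsigma_j^2-1-2\log\varsigma_j)$. For $\varsigma^2\ge n^{-c-7}$, we have $\varsigma^2-1-2\log\varsigma\lesssim(\varsigma-1)^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Suppose first that $\cE\le1/2$. Since $\det Y=1$, item 2 of Lemma~\ref{lem:kkt} gives $2\cC=-\log\det(Y^T\Omega Y)\le1$. Also $\cV=\Tr(\Theta^TK_U\Theta)+\frac12\|I-\Xi\|_F^2\lesssim1$. So one message suffices, and we may assume $\cE>1/2$.

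\emph{The energy.} The vector $\hat\vx$ has the law of $\vx^*$, whose covariance has norm $\lesssim1$. Thus $\E\tau_j=c_j$ and $\Var\tau_j\lesssim c_j$. By (G), there is $\kappa_0\lesssim1$, independent of $b$, such that with high probability $|\tau_j-c_j|\le\sqrt{\kappa_0c_j}$ for all $j$. On this event, Lemma~\ref{lem:steer} shows that the realized schedule lies in $\cT$. It also gives $|d_k|\le b/8$, if $b$ is a large enough power of $\log n$.

Without $\vze$, the energy is $\cE-s(t_k)+d_k$. It lies in $[\cE-2b,\cE-\frac12]$, also when $k=0$. With high probability $\|\vze\|\le1/n$, and then $\vze$ changes the energy by $o(1)$. So with high probability the encoder is never silenced and
\begin{align}\label{eq:energy}
0\le\cE-\|\vx\|^2\lesssim1 .
\end{align}

\emph{A frozen schedule.} Fix $\theta\in\cT$ and let $\vx$ be the input of the frozen policy. Put $\vy=T\vx+\ve$, so that the decoder receives $\vy+\vxi$. Since $1-1/t\le\log t$,
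\begin{align*}
\E\|\hat\ve-\ve\|^2=2\Tr(I-L_\xi^{-1})\le2\log\det L_\xi\lesssim1 .
\end{align*}
Also $\E\|\vx-\hat\vx\|^2\le\sum_j\theta_j^2c_j+b+1\lesssim1$. Therefore $\E\|\vx-\vx^*\|^2\lesssim1$. This has three consequences.

First, $\sigma\le\|\vx-\vx^*\|^2$, because $S\vu=0$. Second, $\cM-\cM^*=(\vx-\vx^*)^T\Theta\ve$ is a martingale sum with second moment $\lesssim1$. Third,
\begin{align}\label{eq:div}
\E\log\frac{p(\vy|\vxi)}{q(\vy)}\lesssim1 .
\end{align}
To obtain \eqref{eq:div}, apply Lemma~\ref{lem:near} conditionally on $\vxi$, with $G_1=\Omega^{1/2}T$, $G_2=\Omega^{1/2}$ and $\vnu^*=\Omega^{1/2}\vy^*$. Its hypotheses hold because $\|B'\|\le\sqrt2\|B\|$ and
\begin{align*}
I=(G_1\ \ G_2)\cov(\vx^*,\ve)(G_1\ \ G_2)^T,
\end{align*}
where the joint covariance of $(\vx^*,\ve)$ has norm $\lesssim1$. Moreover, $\|\vnu-\vnu^*\|\le\|\vx-\vx^*\|$.

Given the codeword, the map from the noise to the received vector has unit Jacobian. Writing $p$ for the density of the displayed argument, we get
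\begin{align*}
\imath_\theta=\log\frac{\phi(\ve)}{q(\vy)}-\log\frac{p(\vy|\vxi)}{q(\vy)}-\log\frac{\phi(\ve)}{p(\ve+\vxi)}+\log\frac{p(\vy|\vxi)}{p(\vy+\vxi)} .
\end{align*}
The third logarithm has mean $\log\det L_\xi$. By (L), the second and third logarithms have $L^1$ norm $\lesssim1$, and the last is below $-t$ with probability at most $e^{-t}$. Now use \eqref{eq:id1} and (G) with $t=\log(n|\cT|)$. Here $t\lesssim1$, since $k\le\log_2n$ and each $\theta_j$ has $\tO(n)$ possible values. With high probability, simultaneously for all $\theta\in\cT$,
\begin{align*}
\imath_\theta\ge\cC+\tfrac12(\|\vx\|^2-\cE)+\cM^*-\tO(1).
\end{align*}

\emph{The error probability.} By \eqref{eq:energy}, with high probability the transmitted codeword has $\imath_\theta\ge\cC+\cM^*-\tO(1)$ for the realized schedule. Every other codeword is independent of the received vector, so it has $\E e^{\imath_\theta}\le1$. The probability that some wrong codeword passes the threshold is thus at most $1/n$.

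The variable $\cM^*$ is a centered Gaussian quadratic form. It can be written as $\sum_j\lambda_j(\chi_j^2-1)$ with independent standard $\chi_j$, where $2\sum_j\lambda_j^2=\cV$ and $\max_j|\lambda_j|\lesssim1$. By the Berry--Esseen theorem, its distribution function is within $\tO(\cV^{-1/2})$ of that of $N(0,\cV)$. Its $(\epsilon-O(1/n))$-quantile is therefore $-\sqrt{\cV}Q^{-1}(\epsilon)+\tO(1)$. When $\cV\lesssim1$, this follows instead from Chebyshev's inequality.

So the stated code size has error probability at most $\epsilon$ on average over codebooks, and hence for some codebook.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix a code with $M$ messages, error probability at most $\epsilon$, and $\|\vx\|^2\le\cE$.

\emph{Testing the output.} Let $\omega=\max\{1,\|\Omega\|\}$. For a tail $J$ and $|\delta|\le1/(2\omega)$, let $q_{J,\delta}$ be the density proportional to $q(\vy)\exp(\frac\delta2\|\vg_J\|^2)$. Its normalizing constant is $\det(I-\delta\Omega_{JJ})^{-1/2}$, so
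\begin{align}\label{eq:tilt}
\log\frac{q_{J,\delta}(\vy)}{q(\vy)}\ge\frac\delta2\big(\|\vg_J\|^2-\Tr\Omega_{JJ}\big)-\frac12\delta^2\omega^2p|J| .
\end{align}
Let $\mathcal Q$ consist of $q$ and of all $q_{J,\delta}$ with $\delta=\pm2^{-l}/(2\omega)$ for integers $0\le l\le\log_2n$. Define the random penalty
\begin{align*}
\kappa=1+\sigma+\max_{q'\in\mathcal Q}\log\frac{q'(\vy)}{q(\vy)}\ \ge1 .
\end{align*}

Given the message, the density of $\vy$ is $\phi(\ve)$. Integrating over the disjoint decoding regions shows that, for any density $q'$,
\begin{align*}
\Pr\big(\text{correct decoding and }\phi(\ve)\le Me^{-t}q'(\vy)\big)\le e^{-t}.
\end{align*}
Take $t=\log(n|\mathcal Q|)$ and use \eqref{eq:id1}. With probability at least $1-\epsilon-1/n$,
\begin{align}\label{eq:conv}
\log M\le\cC+\cM-\kappa/2+O(\log n).
\end{align}
In \eqref{eq:tilt}, choose $2^{-l}$ within a factor two of $\min\{1,\sqrt{\kappa/|J|}\}$, and use both signs. For all tails,
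\begin{align}\label{eq:pin}
\|\vg_J\|^2=\Tr\Omega_{JJ}+\tO\big(\sqrt{\kappa|J|}+\kappa\big).
\end{align}

\emph{The quadratic variation.} Realize $\ve_i$ as $\vb(i)-\vb(i-1)$ for a standard Brownian motion $\vb$ independent of the message. For $t\in(i-1,i]$, put $\boldsymbol\eta(t)=\vh_i+\Delta_i(\vb(t)-\vb(i-1))$. By It\^o's formula, $\cM_J=\int_J\boldsymbol\eta^Td\vb$. Its quadratic variation is $\tau_J=\int_J\|\boldsymbol\eta\|^2dt$.

Since $\|\vh\|\lesssim\|\vx\|+\|\ve\|$, all quadratic variations below are $\lesssim n$ with high probability. So (B) applies to them. With high probability, for all tails,
\begin{align}
\|(U\ve)_J\|^2&=\E\|(U\ve)_J\|^2+\tO(\sqrt{|J|}),\label{eq:a}\\
|\vh_J^T(U\ve)_J|&\lesssim1+\|\vh_J\|,\label{eq:b}\\
\tau_J&=\|\vh_J\|^2+\tfrac12\sum_{i\in J}\|\Delta_i\|_F^2+\tO\big(\sqrt{|J|}+\|\vh_J\|\big).\label{eq:c}
\end{align}
Here \eqref{eq:a} follows from (G). For \eqref{eq:b}, the coefficient of $\ve_j$ is $\sum_{i\in J,\,i\le j}U_{ij}^T\vh_i$. It is determined before $\ve_j$, so (B) applies, with quadratic variation $\lesssim\|\vh_J\|^2$. For \eqref{eq:c}, expand $\|\boldsymbol\eta\|^2$. The cross term is a stochastic integral with quadratic variation $\lesssim\|\vh_J\|^2$. The last term is a sum of independent Gaussian quadratic functionals, to which (G) applies.

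By \eqref{eq:id2}, $\|\vh_J+(U\ve)_J-\vg_J\|^2\lesssim\kappa$. With \eqref{eq:pin} and \eqref{eq:a}, this gives $\|\vh_J\|^2\lesssim|J|+\kappa$ and
\begin{align*}
\|\vh_J+(U\ve)_J\|^2=\Tr\Omega_{JJ}+\tO\big(\sqrt{\kappa|J|}+\kappa\big).
\end{align*}
Expand the left side, and use \eqref{eq:a}--\eqref{eq:c} and \eqref{eq:VJ}. With high probability, for all tails,
\begin{align}\label{eq:tau}
\tau_J=\cV_J+\tO\big(\sqrt{\kappa|J|}+\kappa\big).
\end{align}

\emph{Coupling with a Gaussian variable.} Form the blocks of Lemma~\ref{lem:steer} with $a_i=\cV_{\{i\}}$ and $b=4\ell\max\{1,\max_ia_i\}\lesssim\ell$. The hypothesis on the tails gives $n-t_{j-1}\lesssim c_j$ for $j\le k$, and $n-t_k\lesssim\ell$. Subtracting two instances of \eqref{eq:tau} yields
\begin{align*}
|\tau_{J_j}-c_j|\lesssim\sqrt{\kappa c_j}+\kappa .
\end{align*}
Run the rule \eqref{eq:rule} with $\tau_j=\tau_{J_j}$, and set
\begin{align*}
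\cM'=\sum_{j\le k}\sqrt{1+\theta_j}\,\cM_{J_j}+\cM_{(t_k,n]} .
\end{align*}
This is a stochastic integral, because $\theta_j$ is known when $J_j$ begins. The rule does not involve $\kappa$. We apply Lemma~\ref{lem:steer} pathwise, with $\kappa$ multiplied by a power of $\log n$.

The quadratic variation of $\cM'-\cM$ is at most $\sum_j\theta_j^2\tau_{J_j}\lesssim\sum_j\theta_j^2(c_j+\kappa)\lesssim\kappa$. That of $\cM'$ is
\begin{align*}
\tau'=\cV+d_k+\tau_{(t_k,n]}-\cV_{(t_k,n]}=\cV+\tO\big(\sqrt{\kappa\ell}+\kappa\big).
\end{align*}
Write $\cM'=\beta(\tau')$ for a Brownian motion $\beta$. Apply (B) to $\cM'-\cM$, and to the increments of $\beta$ on each side of the deterministic time $\cV$. With high probability,
\begin{align*}
|\cM-\beta(\cV)|\lesssim\sqrt\kappa+(\kappa\ell)^{1/4}.
\end{align*}
By Young's inequality, $\cM-\kappa/2\le\beta(\cV)+\tO(\ell^{1/3})$. Then \eqref{eq:conv} shows that
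\begin{align*}
\Pr\big(\beta(\cV)\ge\log M-\cC-\tO(\ell^{1/3})\big)\ge1-\epsilon-O(1/n).
\end{align*}
Since $\beta(\cV)\sim N(0,\cV)$ and $\cV\lesssim n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sdp}]
\emph{Existence.} By observability, choose $\sK_0$ with $A_0=\sA-\sK_0\sC$ stable, and put $B_0=\sB-\sK_0\sD$. Multiply the LMI by $(I\ \ {-\sK_0})$ and by its transpose. For every $t>0$,
\begin{align*}
\hS\preceq(1+t)A_0\hS A_0^T+(1+1/t)B_0\Pi B_0^T+\sK_0\sK_0^T .
\end{align*}
For small $t$ this bounds $\hS$, so the feasible set is compact.

By reachability, choose $F_0$ so that all eigenvalues of $A_1=\sA+\sB F_0$ lie outside the unit circle. There is then $\Sigma_0\succ0$ with $A_1\Sigma_0A_1^T\succ\Sigma_0$. For small $t$, the matrix $\Upsilon=t\binom I{F_0}\Sigma_0\binom I{F_0}^T$ satisfies the last LMI and the power constraint strictly. Hence multipliers exist.

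\emph{Optimality conditions.} The last block column of the LMI is $\binom{\sK}{I}\Psi_Y$. By complementary slackness, the multiplier annihilates it. So the multiplier equals $(I\ \ {-\sK})^TX(I\ \ {-\sK})$ with $X\succeq0$. The gradient of the Lagrangian in $\Upsilon$ is then the matrix of the form $-\cS$. Maximality over $\Upsilon\succeq0$ gives item 3.

Taking $s=0$ gives $\mu I\succeq\sD^T\Psi_Y^{-1}\sD\neq0$. So $\mu>0$ and $\Tr\Pi=P$. Taking $x=0$ and iterating shows that $X$ dominates the observability Gramian of $(\sA-\sK\sC,\Psi_Y^{-1/2}\sC)$ over every horizon. So $X\succ0$ and $\sA-\sK\sC$ is stable. Complementary slackness with $X\succ0$ gives item 2. Conversely, the listed conditions are the Karush--Kuhn--Tucker conditions, and they are sufficient by convexity.

\emph{Comparison with \eqref{eq:SKH}.} Congruence by $\left(\begin{smallmatrix}I&-K_p\\0&\Psi^{-1/2}\end{smallmatrix}\right)$ turns that optimization into \eqref{eq:sdp} for the unrestricted system \eqref{eq:ABCD}. Padding with zeros shows that its value is at least the restricted one.

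For the reverse inequality, let $(s,x)\sim N(0,\Upsilon)$ be feasible for the unrestricted system. Put $s'=\sA s+\sB x$ and $\nu=\sC s+\sD x+e$, with $e$ standard and independent. The LMI says that $\cov(s'|\nu)\succeq\cov(s)$. Write $s=(s^1,s^2)$, where $s^1$ is the reachable part, so that $s'^2=\sA_{22}s^2$. Then
\begin{align*}
\sA_{22}\hS_{22}\sA_{22}^T\succeq\cov(s'^2|\nu)\succeq\hS_{22}.
\end{align*}
Thus $\sA_{22}$ maps the range of $\hS_{22}$ bijectively onto itself. Its determinant there has modulus at most one, so both inequalities are equalities. Hence $s^2$ and $s'^2$ determine each other and are independent of $\nu$.

Replace $\Upsilon$ by the conditional covariance of $(s^1,x)$ given $s^2$. This preserves $\Psi_Y$ and does not increase the power. It satisfies the restricted LMI, because monotonicity of Schur complements gives $\cov(s'^1|\nu,s'^2)\succeq\cov(s^1|s^2)$.
\end{proof}

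\begin{proof}[Proof of Lemma~\ref{lem:ref}]
\emph{Choice of $D$.} For the unrestricted system, recall that $N=I-\cO\Sigma\cO^T\succeq0$. Thus $\|\cO\Sigma^{1/2}\|_F^2\le r$ for all $n$. The linearly recurrent sequence $\sC\sA^i\Sigma^{1/2}$ therefore tends to zero, and so it decays exponentially.

Let $c$ be as in Assumption~\ref{as}, and put $\eta=\frac12n^{-c-2}$. For some $n_1=O(\log n)$ we have $N\succeq\diag(0_{pn_1},I)-\eta I$. Since $\tilde K_n\succeq N$ and $\tilde K_n\succeq n^{-c}I$,
\begin{align*}
\tilde K_n\succeq n^{-c-2}I+(1-n^{-2})N\succeq\diag\big(\eta I_{pn_1},(1-n^{-2})I\big)=:D^2 .
\end{align*}
Write $D=\diag(\delta_iI_p)$. Then $\sum_i(1-\delta_i^2)\lesssim1$ and $-\log\det D\lesssim1$. Also $\log\det\tilde K_n\le rc\log n$. This proves the claims on $D$. In the rest of the proof the channel is $\vy=T_0\vx+D\ve$, and inputs are in their original scale.

\emph{A dissipation identity.} Filter the output by $\vnu_i=\vy_i-\sC\hat\vs_i$ and $\hat\vs_{i+1}=\sA\hat\vs_i+\sK\vnu_i$, with $\hat\vs_1=0$. The map $\vy\mapsto\vnu$ has unit Jacobian. Let $\vs_i$ now denote the state of $T_0$ minus $\hat\vs_i$. Then $\vs_1=0$ and
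\begin{align}\label{eq:rec}
\vnu_i=\sC\vs_i+\sD\vx_i+\delta_i\ve_i,\qquad \vs_{i+1}=\sA\vs_i+\sB\vx_i-\sK\vnu_i .
\end{align}
Put $\mathbf k_i=\Psi_Y^{-1}(\sC\vs_i+\sD\vx_i)-\sK^TX\big((\sA-\sK\sC)\vs_i+(\sB-\sK\sD)\vx_i\big)$. Expanding the squares gives
\begin{align}\label{eq:diss}
\|\vnu_i\|_{\Psi_Y^{-1}}^2+\|\vs_{i+1}\|_X^2-\|\vs_i\|_X^2=\mu\|\vx_i\|^2-\cS(\vs_i,\vx_i)+2\delta_i\mathbf k_i^T\ve_i+\delta_i^2\ve_i^TR\ve_i .
\end{align}

\emph{The stationary process.} We use the time-invariant policy of \cite{SKH}, started in its stationary regime. Draw independently $\vs_1^\circ\sim N(0,\hS)$ and i.i.d.\ $\vm_i\sim N(0,\Pi-\Gamma\hS^\dagger\Gamma^T)$. Run \eqref{eq:rec} with $\delta_i=1$ and $\vx_i^\circ=\Gamma\hS^\dagger\vs_i^\circ+\vm_i$.

By item 2 of Lemma~\ref{lem:sdp} and induction, $(\vs_i^\circ,\vx_i^\circ)$ has covariance $\Upsilon$, and $\vs_{i+1}^\circ$ is independent of $\vnu_1^\circ,\dots,\vnu_i^\circ$. So the $\vnu_i^\circ$ are i.i.d.\ $N(0,\Psi_Y)$, and $\cS(\vs_i^\circ,\vx_i^\circ)=0$. Taking expectations in \eqref{eq:diss} gives $\Tr R=p-\mu P$. Summing \eqref{eq:diss} expresses $\mu\|\vx^\circ\|^2$ through terms of variance $O(n)$, so $\Var\|\vx^\circ\|^2=O(n)$.

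Define the martingale sums
\begin{align*}
\cM_J^\circ=\sum_{i\in J}\Big(\mathbf k_i^{\circ T}\ve_i+\tfrac12\big(\ve_i^T(R-I)\ve_i-\Tr(R-I)\big)\Big).
\end{align*}
Each summand has variance $\E\|\mathbf k_i^\circ\|^2+\frac12\|R-I\|_F^2$. This is positive, because $\Tr R<p$. The identity $\mathbf k_i^\circ+R\ve_i=\Psi_Y^{-1}\vnu_i^\circ-\sK^TX\vs_{i+1}^\circ$ has independent terms on each side. Hence
\begin{align*}
\E\|\mathbf k_i^\circ\|^2+\Tr R^2=\Tr\Psi_Y^{-1}+\Tr(\sK^TX\hS X\sK).
\end{align*}
The variance of each summand is therefore $V_{fb}(P)$, as given by \eqref{eq:V}.

\emph{The first-order term.} For a Gaussian policy of power at most $P'$, summing \eqref{eq:diss} gives $\E\sum_i\|\vnu_i\|^2_{\Psi_Y^{-1}}\le np+\mu n(P'-P)$. Comparing the law of $\vnu$ with the i.i.d.\ $N(0,\Psi_Y)$ density $q^\circ$, we obtain
\begin{align}\label{eq:Cup}
nC_n(P')\le nC_{fb}(P)+\tfrac\mu2n(P'-P)-\log\det D .
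\end{align}

For the reverse bound, use the Gaussian policy $\vx=(1+t)\vx^\circ+\vze$, with $|t|\le n^{-1/2}$ and independent $\vze\sim N(0,n^{-4}I)$. Its power is $P_t=(1+t)^2P+mn^{-4}$. The difference $\vs_i-\vs_i^\circ$ evolves with the stable matrix $\sA-\sK\sC$. It is driven by $\vx_i-\vx_i^\circ$ and $(\delta_i-1)\ve_i$. Hence
\begin{align}\label{eq:close}
\E\big(\|\vx-\vx^\circ\|^2+\|\vs-\vs^\circ\|^2+\|\vnu-\vnu^\circ\|^2\big)\lesssim1,\qquad \E\|\vs_{n+1}\|^2\lesssim1 .
\end{align}

We check the hypotheses of Lemma~\ref{lem:near}. The feedback matrix of the policy has Frobenius norm at most $2\sqrt{nP}$. The map $(\vx,D\ve)\mapsto\vnu$ has a right inverse whose norm is bounded uniformly in $n$. To see this, choose $F_1$ with $\sA+\sB F_1$ stable, set $\vx_i=F_1\vs_i$, and solve \eqref{eq:rec} for $\delta_i\ve_i$. Since $D^2\succeq\eta I$, the lemma applies to the sequence $\Psi_Y^{-1/2}\vnu_i$. It gives $D(P_{\vnu}\|q^\circ)\lesssim1$.

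The information density of this policy is
\begin{align*}
\imath=nC_{fb}(P)-\log\det D+\tfrac12\Big(\sum_i\|\vnu_i\|_{\Psi_Y^{-1}}^2-\|\ve\|^2\Big)-\log\frac{p(\vnu)}{q^\circ(\vnu)} .
\end{align*}
Substitute the sum of \eqref{eq:diss}. By \eqref{eq:close}, the term $\sum_i\cS(\vs_i,\vx_i)$ has mean $\lesssim1$, and $\sum_i(\delta_i\mathbf k_i-\mathbf k_i^\circ)^T\ve_i$ has second moment $\lesssim1$. Using also (L) and $\sum_i(1-\delta_i^2)\lesssim1$, we get
\begin{align}\label{eq:dec1}
\imath=nC_{fb}(P)+\tfrac\mu2(\|\vx\|^2-nP)+\cM^\circ+f,\qquad \E|f|\lesssim1 .
\end{align}
Take expectations and use the definition of $\mu_n$:
\begin{align*}
nC_{fb}(P)+\tfrac\mu2n(P_t-P)-\tO(1)\le nC_n(P_t)\le\cC+\tfrac{\mu_n}2n(P_t-P).
\end{align*}
By \eqref{eq:Cup}, $\cC\le nC_{fb}(P)+\tO(1)$. The choices $t=\pm n^{-1/2}$ give $|\mu_n-\mu|\lesssim n^{-1/2}$. The choice $t=0$ then gives $\cC=nC_{fb}(P)+\tO(1)$.

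\emph{The variances.} Keep $t=0$, and apply Lemma~\ref{lem:path} to the same policy on the channel $T=D^{-1}T_0$. With $p$ the density of the output of that channel,
\begin{align}\label{eq:dec2}
\imath=\cC+\tfrac{\mu_n}2(\|\vx\|^2-nP)+\cM-\tfrac12\sigma-\log\frac pq .
\end{align}
Comparing the means of \eqref{eq:dec1} and \eqref{eq:dec2} gives $\E\sigma+D(p\|q)\lesssim1$. The term $(\mu_n-\mu)(\|\vx\|^2-nP)$ has $L^2$ norm $\lesssim1$. Hence $\E|\cM-\cM^\circ|\lesssim1$, and by (G) also $\E(\cM-\cM^\circ)^2\lesssim1$.

Both sums are martingales for the same filtration. So $\E(\cM_J-\cM_J^\circ)^2\lesssim1$ for every tail, and
\begin{align*}
\E\cM_J^2=|J|\,V_{fb}(P)+\tO(\sqrt{|J|}).
\end{align*}
On the other hand, $\E\log(q_{J,\delta}/q)\le D(p\|q)$. Inequality \eqref{eq:tilt} with $\delta=\pm1/(2\omega\sqrt{|J|})$ then gives $\E\|\vg_J\|^2=\Tr\Omega_{JJ}+\tO(\sqrt{|J|})$. By \eqref{eq:id2} and the independence of $\vh_i$ and $(U\ve)_i$,
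\begin{align*}
\E\|\vh_J\|^2+\E\|(U\ve)_J\|^2=\Tr\Omega_{JJ}+\tO(\sqrt{|J|}).
\end{align*}
Since $\E\cM_J^2=\E\|\vh_J\|^2+\frac12\sum_{i\in J}\|\Delta_i\|_F^2$, formula \eqref{eq:VJ} gives $\E\cM_J^2=\cV_J+\tO(\sqrt{|J|})$. Comparing the two expressions for $\E\cM_J^2$ completes the proof.
\end{proof}

\section{Conclusions and Future Work}
For state-space noise, one convex optimization and its multipliers determine the largest feedback code size up to a power of $\log n$. For arbitrary nonsingular Gaussian noise, the Cover--Pombra problem determines it up to $n^{1/3}(\log n)^c$. The following questions remain open.

\subsubsection{The third-order term}
We have not identified the power of the logarithm in \eqref{eq:main}. We also do not know whether the factor $n^{1/3}$ in Theorem~\ref{th:general} can be removed. It enters only when a long final part of the block carries little variance.

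\subsubsection{Singular initial states}
Remark~\ref{rem:needed} shows that \eqref{eq:sdp} can fail outside Assumption~\ref{as}. Theorem~\ref{th:general} covers such models, but only in $n$-letter form.

\subsubsection{Explicit schemes}
Our code is random. It would be useful to combine the rule \eqref{eq:rule} with an explicit scheme, such as that of \cite{FS}, and attain the dispersion with low complexity.

\end{document}
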